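\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\FO}{\mathbb{F}\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Op}{\mathrm{O}^+}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
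\newtheorem{Theorem}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\title{Central multipliers for free orthogonal quantum groups and $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all completely bounded central multipliers of the free orthogonal quantum groups $\Op_F$, $F\overline F\in\R I$, and compute their norms exactly. This strengthens the central approximation theorem of De Commer, Freslon and Yamashita, and shows that the $d$-th isotypic projection has cb-norm $4d/\pi+O(1)$ when the quantum dimension exceeds $2$. We also find the exact range of validity of their theorem among $q$-deformations. For a simple compact Lie group of rank at least two, the completely bounded central multipliers converge at infinity at a uniform exponential rate. Hence the dual of $K_q$ has the central approximation property, or equivalently its Drinfel'd double has the Haagerup--Kraus approximation property, if and only if all simple factors of $K$ have rank one.
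\end{abstract}

AMS 2020 \emph{Mathematics subject classification}: 46L67, 46L07, 17B37.

\section*{Introduction}

A central multiplier of a compact quantum group $\G$ is an operator $T_\om=\sum_\pi\om_\pi p_\pi$, where the $p_\pi$ are the isotypic projections of $C_r(\G)$ and the $\om_\pi$ are scalars. Its completely bounded norm depends only on the representation category of $\G$~\cite{Fre}. After work of Brannan~\cite{Bra} and Freslon~\cite{Fre} in the Kac case, De Commer, Freslon and Yamashita~\cite{DFY} used such operators to obtain the Haagerup property and the CCAP for the duals $\FO_F$ of the free orthogonal quantum groups. Their main theorem says that the dual of $\SU_q(2)$, and hence $\FO_F$, has the \emph{central ACPAP}: the identity is a pointwise limit of completely positive central multipliers, each of which is a cb-norm limit of finitely supported ones.

In this paper we strengthen that theorem to a description of all completely bounded central multipliers, and we decide for which compact Lie groups it remains true when they replace $\SU(2)$.

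Suppose that $\Op_F$ is monoidally equivalent to $\SU_q(2)$ with $|q|<1$. Our first main result, Theorem~\ref{Thm:rank-one}, says that $T_\om=\sum_d\om_dp_d$ is completely bounded if and only if the Hankel matrix $[\om_{m+n}-\om_{m+n+2}]_{m,n}$ is of trace class. In that case
\[
\norm{T_\om}_\cb=|c_+|+|c_-|+\norm{A_\om}_1,
\]
where $\om_d-c_+-(-1)^dc_-\to0$ and $A_\om$ is an explicit matrix. It follows that \emph{every} completely bounded central multiplier vanishing at infinity is a cb-norm limit of finitely supported ones. In~\cite{DFY} this was obtained for the cubes of one holomorphic family. It also follows that $\norm{p_d}_\cb=4d/\pi+O(1)$. The earlier bounds were quadratic for $|q|\le1/\sqrt3$~\cite{Fre} and exponential in general~\cite{DFY}. The model for our formula is the theorem of Haagerup, Steenstrup and Szwarc on homogeneous trees~\cite{HSS}, which Houdayer and Ricard adapted to free Araki--Woods factors~\cite{HR}.

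Now let $K$ be a simply connected simple compact Lie group of rank at least two, and let $0<q<1$. Arano~\cite{Ara1,Ara2} proved that the dual of $K_q$ has central property (T). This rules out the central ACPAP, but property (T) is no obstruction to weak amenability, as the groups $\mathrm{Sp}(n,1)$ show. For completely bounded multipliers, Arano, de Laat and Wahl~\cite{ALW1} showed that $\om_\lambda$ has a limit at infinity along each coset of the root lattice $Q$. Their theorem holds in rank one and at $q=1$ as well, and gives no rate. Our second main result, Theorem~\ref{Thm:higher-rank}, is the estimate
\[
|\om_\lambda-\om_\infty(\lambda+Q)|\le Ce^{-\varepsilon|\lambda|}\norm{T_\om}_\cb
\]
for all dominant weights $\lambda$, with $C,\varepsilon>0$ independent of $\om$. Consequently the dual of $K_q$ is not centrally weakly amenable, and it even fails the central version of the Haagerup--Kraus approximation property (AP). By a theorem of Daws, Krajczok and Voigt~\cite{DKV2}, the Drinfel'd double of $K_q$ then fails the AP. The problem of finding quantum groups without the AP was raised in~\cite{ALW2}, and \cite{DKV1} gives examples built from $\SL(3,\R)$ and $\SL(3,\Z)$. The present examples are doubles of amenable discrete quantum groups.

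The passage from estimates between neighbouring weights to convergence at infinity follows Lafforgue~\cite{Laf} and Lafforgue and de la Salle~\cite{LS}. Our estimates between neighbouring weights have a different source, which is easy to see for $\SU_q(3)$.
\begin{enumerate}
\item The entries $u_{11},u_{12},u_{21},u_{22}$ and the entries $u_{11},u_{13},u_{31},u_{33}$ of the fundamental representation generate two copies of the algebra of quantum $2\times2$ matrices.
\item A central functional takes the same values on both copies.
\item The copies are not isometric, since $\norm{u_{12}}=q$ while $\norm{u_{13}}=q^2$.
\end{enumerate}
A commutation relation turns this gain of one factor $q$ into exponential decay.

The last section combines the two cases into a classification, Theorem~\ref{Thm:classification}.

\section{Preliminaries}

Our reference for compact quantum groups and $q$-deformations is~\cite{NT}. Inner products are linear in the first variable, and $0\in\N$.

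\subsection{Quantum $\SU(2)$ and free orthogonal quantum groups}

For $0<|q|\le1$, the Hopf $*$-algebra $\Pol(\SU_q(2))$ is generated by the entries of the unitary corepresentation
\[
U_1=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.
\]
We write $U_d$ for the irreducible corepresentation of dimension $d+1$. The element $\alpha^d$ is one of its diagonal entries. An invertible matrix $F$ of size $N\ge2$ with $F\overline F\in\R I_N$ can be rescaled so that $F\overline F=\pm I_N$. Then $\Op_F$ is monoidally equivalent to $\SU_q(2)$, where $q+q^{-1}=\mp\Tr(F^*F)$~\cite{BDV}. One has $|q|<1$ unless $F$ is a unitary matrix of size $2$.

Let $|q|<1$, and put $t=q^2$ and $Y=\gamma^*\gamma$. Then
\begin{equation}\label{eq:toeplitz}
\alpha^*\alpha=1-Y,\qquad \alpha\alpha^*=1-tY,\qquad \alpha Y=tY\alpha .
\end{equation}
The formula $\alpha e_n=\sqrt{1-t^n}\,e_{n-1}$ identifies $C^*(\alpha)$ with the Toeplitz algebra on $\ell^2(\N)$, and $Ye_n=t^ne_n$. We denote the matrix units by $e_{mn}$. Modulo the compact operators, $\alpha$ is the coordinate function $\zeta$ on the unit circle.

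We write $(t)_n=\prod_{k=1}^n(1-t^k)$ for $0\le n\le\infty$. We put $\qb nk=(t)_n/((t)_k(t)_{n-k})$ for $0\le k\le n$, and $\qb nk=0$ otherwise. We will use the Pascal rules
\begin{equation}\label{eq:pascal}
\qb nk=\qb{n-1}k+t^{n-k}\qb{n-1}{k-1}=t^k\qb{n-1}k+\qb{n-1}{k-1}
\end{equation}
and Euler's expansions of $\phi(\zeta)=\prod_{k\ge1}(1-t^k\zeta)$,
\begin{equation}\label{eq:euler}
\phi(\zeta)=\sum_{l\ge0}\frac{(-1)^lt^{l(l+1)/2}}{(t)_l}\zeta^l,\qquad
\frac1{\phi(\zeta)}=\sum_{k\ge0}\frac{t^k}{(t)_k}\zeta^k\qquad(|\zeta|<t^{-1}).
\end{equation}

\subsection{$q$-deformations of compact Lie groups}

Let $K$ be a simply connected semisimple compact Lie group with complexified Lie algebra $\g$, and let $0<q<1$. The simple roots and fundamental weights are $\alpha_i$ and $\varpi_i$, $i\in I$, and $\rho=\sum_i\varpi_i$. The weight and root lattices are $P$ and $Q$, with the usual positive cones $P_+$ and $Q_+$. Short roots have square length $2$, and we put
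\[
d_i=(\alpha_i,\alpha_i)/2=(\rho,\alpha_i),\qquad q_i=q^{d_i},\qquad \lambda_i=(\lambda,\alpha_i)/d_i .
\]
For $\lambda\in P_+$, let $|\lambda|=\max_i\lambda_i$. The Hopf $*$-algebra $U_q(\g)$ has
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\quad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad F_i^*=K_i^{-1}E_i,
\]
and $K_i$ acts by $q^{(\mu,\alpha_i)}$ on vectors of weight $\mu$. All modules are finite-dimensional unitary weight modules. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, with unit highest weight vector $v_\lambda$.

The algebra $\Pol(K_q)$ is spanned by the coefficients $u(\xi,\eta)\colon X\mapsto\langle X\eta,\xi\rangle$, with product $u(\xi,\eta)u(\xi',\eta')=u(\xi\ot\xi',\eta\ot\eta')$. The quantum group $K_q$ is coamenable. Put $z^\lambda=u(v_\lambda,v_\lambda)$, so that $z^\lambda z^\mu=z^{\lambda+\mu}$. We recall four standard facts.

First, let $\Phi$ be a highest weight vector of weight $\mu$ in any module, and let $\xi$ have weight $\mu$. Projecting $\xi$ to the submodule generated by $\Phi$ gives
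\begin{equation}\label{eq:hw}
u(\Phi,\xi)=\langle\xi,\Phi\rangle z^\mu .
\end{equation}
Second, let $\xi$ be a unit weight vector, and let $\eta$ run through an orthonormal family of weight vectors in the same module. Unitarity of the corepresentation and of its conjugate gives
\begin{equation}\label{eq:unitarity}
\sum_\eta u(\eta,\xi)^*u(\eta,\xi)\le1,\qquad
\sum_\eta q^{-2(\rho,\wt\eta-\wt\xi)}u(\eta,\xi)u(\eta,\xi)^*\le1
\end{equation}
in $C(K_q)$, with equality for a basis. Third, for a weight vector $\eta\in V_\mu$, the $R$-matrix gives
\begin{equation}\label{eq:qcomm}
z^\mu u(\eta,v_\mu)=q^{(\mu,\mu-\wt\eta)}u(\eta,v_\mu)z^\mu .
\end{equation}
For $\SU_q(2)$ these are the relations $\alpha^*\alpha+\gamma^*\gamma=1$, $\alpha\alpha^*+q^2\gamma\gamma^*=1$ and $\alpha\gamma=q\gamma\alpha$. Fourth, if $\eta$ runs through an orthonormal weight basis of $V_\mu$, the conjugate unitary module has an orthonormal basis $(\bar\eta)$, of opposite weights, for which the vector
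\begin{equation}\label{eq:invariant}
\sum_\eta q^{-(\rho,\mu-\wt\eta)}\,\bar\eta\ot\eta
\end{equation}
is invariant.

\section{Central linear functionals}

A functional $\om$ on $\Pol(\G)$ is \emph{central} if $\om(u^{\pi}_{kl})=\delta_{kl}\om_\pi$ for some scalars $\om_\pi$, $\pi\in\Irr(\G)$. Its multiplier is $T_\om=(\om\ot\id)\Delta=\sum_\pi\om_\pi p_\pi$. We write $\norm{T_\om}_\cb\in[0,\infty]$ for the cb-norm relative to $C_r(\G)$. It is finite when $\om$ is finitely supported.

\begin{Prop}\label{Prop:transfer}
Suppose that $\G$ is monoidally equivalent to a coamenable compact quantum group $\G_0$. Then the cb-norm of $T_\om$ on $C_r(\G)$ equals the norm $\norm\om$ of the corresponding central functional on $C(\G_0)$.
\end{Prop}

\begin{proof}
The cb-norms for $\G$ and $\G_0$ agree by~\cite[Proposition~6.3]{Fre}. On $C(\G_0)$ we have $\norm{T_\om}_\cb\le\norm\om$, since $T_\om$ is a slice of $\Delta$. Conversely, $\om$ is the composition of $T_\om$ with the counit, which is a state.
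\end{proof}

\begin{Def}[\cite{DFY,DKV1,DKV2}]
The discrete quantum group $\widehat\G$
\begin{enumerate}
\item has the \emph{central ACPAP} if the constant function $1$ on $\Irr(\G)$ is a pointwise limit of unital completely positive central multipliers, each in the cb-norm closure of the finitely supported central multipliers;
\item is \emph{centrally weakly amenable} if $1$ is the pointwise limit of a cb-bounded net of finitely supported central multipliers;
\item has the \emph{central AP} if $1$ is a weak$^*$ limit of finitely supported central multipliers.
\end{enumerate}
\end{Def}

In the last condition, the space of all completely bounded multipliers is regarded as the dual of the completion of $\ell^1(\widehat\G)$ in the dual norm. Thus the central multipliers form a weak$^*$ closed subspace, on which the evaluations $\om\mapsto\om_\pi$ are weak$^*$ continuous. Each of the three properties implies the next.

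\section{Central multipliers for free orthogonal quantum groups}

In this section $0<|q|<1$ and $t=q^2$, and constants depend only on $t$. Given a bounded sequence $(\om_n)_{n\in\N}$, put
\begin{equation}\label{eq:g}
h_n=\om_n-\om_{n+2},\qquad
g_n=\sum_{l\ge0}(-1)^lt^{l(l+1)/2}\frac{(t)_{n+l+1}}{(t)_l}\,h_{n+2l}.
\end{equation}
Define matrices indexed by $\N\times\N$ by $H_\om=[h_{m+n}]$ and
\begin{equation}\label{eq:A}
(A_\om)_{mn}=\sqrt{(t)_m(t)_n}\sum_{k=0}^{\min(m,n)}\frac{t^k\,g_{m+n-2k}}{(t)_k(t)_{m-k}(t)_{n-k}} .
\end{equation}

\begin{Theorem}\label{Thm:rank-one}
Let $\Op_F$ be monoidally equivalent to $\SU_q(2)$. The multiplier $T_\om=\sum_d\om_dp_d$ is completely bounded on $C_r(\Op_F)$ if and only if $H_\om$ is of trace class. In this case there are $c_\pm\in\C$ with $\om_d-c_+-(-1)^dc_-\to0$, and
\begin{equation}\label{eq:norm}
\norm{T_\om}_\cb=|c_+|+|c_-|+\norm{A_\om}_1 .
\end{equation}
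This norm is equivalent to $|c_+|+|c_-|+\norm{H_\om}_1$. Moreover, $T_\om$ is a cb-norm limit of finitely supported central multipliers if and only if $c_+=c_-=0$.
\end{Theorem}

As in~\cite[Section~3]{DFY}, we restrict central functionals to $C^*(\alpha)$. There, particular central states are obtained from eigenvectors of $q^{-1}\alpha+q\alpha^*$. The first of the following three lemmas is a form of the eigenvector equation which holds for every central functional.

\begin{Lem}\label{Lem:relation}
If $\om$ is central, then for all $x\in\Pol(\SU_q(2))$,
\begin{equation}\label{eq:relation}
\om\bigl(x(\alpha+t\alpha^*)\bigr)=\om\bigl((\alpha^*+t\alpha)x\bigr).
\end{equation}
\end{Lem}

\begin{proof}
Applying $\om$ to the entries of $U_d\ot U_1$ and of $U_1\ot U_d$ gives two self-intertwiners. Both have categorical trace $\sum_{e=d\pm1}\dim_q(U_e)\om_e$, with the term $e=-1$ omitted. Their partial categorical traces over $U_1$ are scalars, because $U_d$ is irreducible, and are therefore equal. The right and left partial traces have densities $\mathrm{diag}(|q|^{-1},|q|)$ and $\mathrm{diag}(|q|,|q|^{-1})$ respectively. Multiplying by $|q|$ gives~\eqref{eq:relation} for the entries $x$ of $U_d$.
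\end{proof}

\begin{Lem}\label{Lem:entries}
If $\om$ is a bounded central functional on $C(\SU_q(2))$, then $\om(e_{mn})=(A_\om)_{mn}$.
\end{Lem}

\begin{proof}
Put $f_N(n)=\om(Y^N\alpha^n)$, so that $f_0(n)=\om_n$. Taking $x=Y^N\alpha^{n+1}$ in~\eqref{eq:relation} and using~\eqref{eq:toeplitz}, we get
\[
(1-t^{N+n+2})f_{N+1}(n)=(1-t^{N+1})\bigl(f_N(n)-t^Nf_N(n+2)\bigr).
\]
It follows that
\[
f_{N+1}(n)=(t)_{N+1}\sum_{l=0}^N(-1)^lt^{l(l+1)/2}\qb Nl\frac{(t)_{n+l+1}}{(t)_{n+l+N+2}}\,h_{n+2l}.
\]
Indeed, the case $N=0$ is immediate, and the induction step is the following consequence of~\eqref{eq:pascal}:
\[
\qb{N-1}l(1-t^{n+l+N+2})+t^{N-l}\qb{N-1}{l-1}(1-t^{n+l+2})=\qb Nl(1-t^{N+n+2}).
\]
Since $Y^N\to e_{00}$ in norm, dominated convergence gives $\om(e_{00}\alpha^n)=g_n$.

Next put $a_{mn}=\om(\alpha^{*m}e_{00}\alpha^n)=\sqrt{(t)_m(t)_n}\,\om(e_{mn})$. By continuity, \eqref{eq:relation} applies to $x=\alpha^{*m}e_{00}\alpha^n$, and yields
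\begin{equation}\label{eq:rec}
a_{m,n+1}+t(1-t^n)a_{m,n-1}-a_{m+1,n}-t(1-t^m)a_{m-1,n}=0 .
\end{equation}
Together with $a_{0n}=g_n$, this determines all the $a_{mn}$. So it suffices to check that $\sum_kt^k(t)_k\qb mk\qb nkg_{m+n-2k}$ solves~\eqref{eq:rec}. Substitute it and use $(1-t^n)\qb{n-1}{k-1}=(1-t^k)\qb nk$. The coefficient of $t^k(t)_kg_{m+n+1-2k}$ is then
\[
\qb mk\qb{n+1}k+\qb m{k-1}\qb nk-\qb{m+1}k\qb nk-\qb mk\qb n{k-1},
\]
which vanishes by the second rule in~\eqref{eq:pascal}.
\end{proof}

\begin{Lem}\label{Lem:compare}
There is a constant $C$ such that, for every bounded sequence $\om$,
\[
\norm{A_\om}_1\le C\norm{H_\om}_1,\qquad \norm{H_\om}_1\le C\bigl(\norm{A_\om}_1+\norm h_\infty\bigr).
\]
\end{Lem}

\begin{proof}
On matrices with bounded entries, define $(\sigma_\pm X)_{mn}=X_{m\pm1,n\pm1}$, where entries with a negative index are zero. These maps are contractive both for the supremum norm of the entries and for the trace norm. By~\eqref{eq:euler}, the maps $\phi(\sigma_\pm)$ are invertible, and they and their inverses are bounded for both norms.

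Let $G=[g_{m+n}]$ and $\Lambda=\mathrm{diag}((t)_n)$. Formula~\eqref{eq:A} reads
\[
A_\om=\Lambda^{1/2}\,\phi(\sigma_-)^{-1}(\Lambda^{-1}G\Lambda^{-1})\,\Lambda^{1/2}.
\]
As $\Lambda$ and $\Lambda^{-1}$ are bounded, $\norm{A_\om}_1$ and $\norm G_1$ are comparable. Since $(t)_n=(t)_\infty+O(t^n)$, the $(m,n)$ entry of $G-(t)_\infty\phi(\sigma_+)H_\om$ is $O(t^{m+n}\norm h_\infty)$. Hence this difference has trace norm $O(\norm h_\infty)$. Both inequalities follow, as $\norm h_\infty\le\norm{H_\om}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:rank-one}]
By Proposition~\ref{Prop:transfer}, we have to compute the norm of $\om$ on $C(\SU_q(2))$. Suppose first that it is finite. Averaging over the scaling group, which fixes $\alpha$ and rotates $\gamma$, is a conditional expectation onto $C^*(\alpha)$ that preserves central functionals. So $\norm\om$ is the norm of the restriction of $\om$ to $C^*(\alpha)$.

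This restriction is the sum of two parts, whose norms add up. One is the normal extension $\om'$ of the restriction of $\om$ to the compact operators. The other is a measure $\nu$ on the circle. By Lemma~\ref{Lem:entries}, $\norm{\om'}=\norm{A_\om}_1$. The functional $\om'$ satisfies~\eqref{eq:relation} for compact $x$, hence for all $x\in C^*(\alpha)$ by normality. Therefore $\nu$ satisfies it too, which means that $(1-t)(\zeta-\bar\zeta)\nu=0$. Thus $\nu=c_+\delta_1+c_-\delta_{-1}$, and~\eqref{eq:norm} holds. Since $\alpha^d\to0$ strongly,
\[
\om_d-c_+-(-1)^dc_-=\om'(\alpha^d)\to0 .
\]
Lemma~\ref{Lem:compare} and the bound $\norm h_\infty\le2\norm\om$ show that $H_\om$ is of trace class, and give the equivalence of norms.

Conversely, let $H_\om$ be of trace class. Looking at two adjacent diagonals, we get $\sum_n|h_n|\le2\norm{H_\om}_1$. So $\om_n=c_++(-1)^nc_-+\sum_{k\ge0}h_{n+2k}$ for some $c_\pm$. The sequences $1$ and $(-1)^n$ come from characters of $C(\SU_q(2))$, so we may assume $c_\pm=0$. Put
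\[
h^{N}_n=\max(1-n/N,0)\,h_n,\qquad \om^{N}_n=\sum_{k\ge0}h^{N}_{n+2k}.
\]
The $\om^N$ are finitely supported and converge pointwise to $\om$. The function $\zeta\mapsto[\zeta^{m+n}h_{m+n}]$ on the circle is continuous in trace norm, so $\norm{H_{\om^N}-H_\om}_1\to0$ by Fej\'er's theorem. By the first part, $(\om^N)$ is a Cauchy sequence in $C(\SU_q(2))^*$. Hence $\om$ is bounded and is the norm limit of the $\om^N$. Finally, a norm limit of finitely supported multipliers clearly vanishes at infinity.
\end{proof}

\begin{Cor}\label{Cor:projection}
On $C_r(\Op_F)$ one has $\norm{p_d}_\cb=\frac4\pi d+O(1)$ as $d\to\infty$.
\end{Cor}

\begin{proof}
Let $\om$ be the indicator function of $d\ge2$. Then $h_d=1$, $h_{d-2}=-1$, and we put $h_n=0$ for all other $n\in\Z$. Consider
\[
b(\zeta)=(1-\zeta^2)\frac{\phi(\zeta^2)}{\phi(\zeta^{-2})}=\sum_{s\in\Z}b_s\zeta^s\qquad(|\zeta|=1).
\]
The $b_s$ decay exponentially, and $|b(\zeta)|=|1-\zeta^2|$. By~\eqref{eq:euler},
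\[
b_{d-m-n}=\sum_{k,l\ge0}\frac{t^k}{(t)_k}\,\frac{(-1)^lt^{l(l+1)/2}}{(t)_l}\,h_{m+n-2k+2l}.
\]
The entry $(A_\om)_{mn}$ is obtained by deleting the terms with $k>\min(m,n)$ and multiplying the others by
\[
\frac{\sqrt{(t)_m(t)_n}\,(t)_{m+n-2k+l+1}}{(t)_{m-k}(t)_{n-k}}=1+O(t^{m-k}+t^{n-k}).
\]
For fixed $k$ and $l$ only two antidiagonals contribute, and at most $2k$ terms are deleted on each. Hence
\[
\sum_{m,n}\bigl|(A_\om)_{mn}-b_{d-m-n}\bigr|\le C\sum_{k,l}(k+1)t^{k+l},
\]
uniformly in $d$. The entries of $[b_{d-m-n}]$ with $\max(m,n)>d$ have absolute sum at most $2\sum_s|sb_s|$. After reversing the order of the rows, the remaining block is the Toeplitz matrix $[b_{m-n}]_{0\le m,n\le d}$. Its difference from the circulant matrix $[\sum_{p\in\Z}b_{m-n+p(d+1)}]$ has entries of absolute sum at most $\sum_s|sb_s|$. The circulant is normal, with eigenvalues $b(\zeta)$ for $\zeta^{d+1}=1$. Therefore
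\[
\norm{p_d}_\cb=\norm{A_\om}_1=\sum_{\zeta^{d+1}=1}|1-\zeta^2|+O(1)=\frac4\pi d+O(1).\qedhere
\]
\end{proof}

\begin{Rem}
The central states constructed in~\cite[Section~3]{DFY} vanish at infinity and tend pointwise to $1$. So Theorem~\ref{Thm:rank-one} gives the central ACPAP of $\FO_F$ without cubes or analytic continuation. Comparison with~\cite{HSS} shows that the completely bounded central multipliers of $\FO_F$ are given by the same sequences as the radial Herz--Schur multipliers of a nonabelian free group.
\end{Rem}

\begin{Rem}
There is a conditional expectation of $C(\SU_q(2))$ onto $C(\SO_q(3))$ which kills the odd $U_d$. Extending sequences by zero, we see that~\eqref{eq:norm} also covers the quantum groups monoidally equivalent to $\SO_q(3)$, such as $S_N^+$ for $N\ge5$. The excluded case $q=\pm1$ is classical. There the trace-preserving expectation onto the character algebra identifies the bounded central functionals isometrically with the measures on $[-2,2]$.
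\end{Rem}

\section{Central multipliers in higher rank}

In this section $K$ is simple of rank at least two, and $0<q<1$. Constants may depend on $K$ and $q$, but never on $\om$.

\begin{Theorem}\label{Thm:higher-rank}
There are $C,\varepsilon>0$ with the following property. If $\G$ is monoidally equivalent to $K_q$ and $T_\om$ is a completely bounded central multiplier on $C_r(\G)$, then there is a function $\om_\infty\colon P/Q\to\C$ such that
\[
|\om_\lambda-\om_\infty(\lambda+Q)|\le Ce^{-\varepsilon|\lambda|}\norm{T_\om}_\cb\qquad(\lambda\in P_+).
\]
\end{Theorem}

By Proposition~\ref{Prop:transfer}, we may and do assume that $\om$ is a central functional on $C(K_q)$ with $\norm\om\le1$. The proof takes up the next three subsections.

\subsection{Corner algebras}

Fix $i\in I$ and put $S=I\setminus\{i\}$. Let $Q_S^+$ be the monoid generated by the $\alpha_k$, $k\in S$. Let $V^S_\lambda\subset V_\lambda$ be the sum of the weight spaces with weights in $\lambda-Q_S^+$. This is the irreducible module generated by $v_\lambda$ over the subalgebra $U_q(\g_S)$ with generators $E_k,F_k,K_k^{\pm1}$, $k\in S$. Its lowest weight is $w_S\lambda$, where $w_S$ is the longest element of the Weyl group of $\g_S$. Define
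\[
\cA=\operatorname{span}\{u(\xi,\eta)\mid\lambda\in P_+,\ \xi,\eta\in V_\lambda^S\}\subset\Pol(K_q).
\]
Decompose $V_\lambda\ot V_\mu=\bigoplus_af_a(V_{\kappa_a})$ orthogonally, with isometric intertwiners $f_a$. The space $V_\lambda^S\ot V_\mu^S$ is the sum of the weight spaces with weights in $\lambda+\mu-Q_S^+$. Hence
\begin{equation}\label{eq:corner}
V_\lambda^S\ot V_\mu^S=\bigoplus_{a:\ \kappa_a\in\lambda+\mu-Q_S^+}f_a(V^S_{\kappa_a}).
\end{equation}
So $\cA$ is a subalgebra of $\Pol(K_q)$. It is not self-adjoint.

Put $z=z^{\varpi_i}$. The vector $v_{\varpi_i}$ is $U_q(\g_S)$-invariant. So for $X\in U_q(\g_S)$, the embeddings of $V_{\lambda+\varpi_i}$ into the two tensor products of $V_\lambda$ and $V_{\varpi_i}$ send $Xv_{\lambda+\varpi_i}$ to $Xv_\lambda\ot v_{\varpi_i}$ and to $v_{\varpi_i}\ot Xv_\lambda$. It follows that $z$ lies in the centre of $\cA$. It plays the role of a quantum determinant, with the following expansion.

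\begin{Lem}\label{Lem:det}
Let $\mu\in P_+$, and let $N\in\N$ be so large that $\kappa=N\varpi_i-w_S\mu$ is dominant. Let $B$ be an orthonormal weight basis of $V_\mu^S$ containing $v=v_\mu$. There is an orthonormal basis $(\bar\eta)_{\eta\in B}$ of $V^S_\kappa$ such that $\wt\bar\eta=N\varpi_i-\wt\eta$ and
\[
z^N=\sum_{\eta\in B}q^{-(\rho,\mu-\wt\eta)}u(\bar\eta,\bar v)\,u(\eta,v).
\]
\end{Lem}

\begin{proof}
The $U_q(\g_S)$-module $V_\kappa^S$ is conjugate to $V_\mu^S$. The half sum of the positive roots of $\g_S$ has the same inner products with $Q_S^+$ as $\rho$. By~\eqref{eq:invariant} for $\g_S$, there is a basis with the stated weights such that $\Omega=\sum_\eta q^{-(\rho,\mu-\wt\eta)}\bar\eta\ot\eta$ is $U_q(\g_S)$-invariant. Also, $E_i$ vanishes on $V_\kappa^S\ot V_\mu^S$. So $\Omega$ is a highest weight vector of weight $N\varpi_i$, and $u(\Omega,\bar v\ot v)=z^N$ by~\eqref{eq:hw}.
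\end{proof}

We next move $\cA$ to another position inside $\Pol(K_q)$. The operators $R_k$ below are, up to normalization, restrictions of Lusztig's braid operators~\cite{Lus}.

\begin{Lem}\label{Lem:twist}
For each $j\in S$ there are an element $w$ of the Weyl group and isometries $R\colon V_\lambda^S\to V_\lambda$, $\lambda\in P_+$, with the following properties.
\begin{enumerate}
\item The map $R$ sends vectors of weight $\mu$ to vectors of weight $w\mu$.
\item The formula $\tau_j(u(\xi,\eta))=u(R\xi,R\eta)$ defines an algebra homomorphism $\tau_j\colon\cA\to\Pol(K_q)$, and $\om\circ\tau_j=\om$ on $\cA$.
\item One has $(\rho,w\beta)\ge(\rho,\beta)+d_j$ for all $\beta\in\alpha_j+Q_S^+$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $k\in I$, and let $\xi$ be a vector of weight $\mu$ in any module, with $E_k\xi=0$. Put $n=\mu_k\ge0$. Then $(F_k^n)^*F_k^n\xi=c^2\xi$ for a number $c>0$ depending only on $k$ and $n$, and we set $R_k\xi=c^{-1}F_k^n\xi$. This defines an isometry on $\ker E_k$, which commutes with intertwiners and acts on weights by the reflection $s_k$. Let $\xi'$ be a second such vector, with corresponding integer $n'$. Since $F_k^{n+1}\xi=0$ and $F_k^{n'+1}\xi'=0$, the vector $F_k^{n+n'}(\xi\ot\xi')$ is a positive multiple of $F_k^n\xi\ot F_k^{n'}\xi'$. Comparing norms, we get $R_k(\xi\ot\xi')=R_k\xi\ot R_k\xi'$.

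Let $i=k_1,k_2,\dots,k_p,k_{p+1}=j$ be the path from $i$ to $j$ in the Dynkin diagram. Put
\[
w=s_{k_p}\cdots s_{k_1},\qquad R=R_{k_p}\cdots R_{k_1}.
\]
The positive roots made negative by $w$ are $\beta_l=s_{k_1}\cdots s_{k_{l-1}}\alpha_{k_l}$, $1\le l\le p$, and each of them contains $\alpha_i$ with a positive coefficient. So if $\mu$ is a weight of $V_\lambda^S$, then $\mu+\beta_l$ is not a weight of $V_\lambda$. Neither is its Weyl conjugate $s_{k_{l-1}}\cdots s_{k_1}\mu+\alpha_{k_l}$. By induction, $R_{k_{l-1}}\cdots R_{k_1}V_\lambda^S\subset\ker E_{k_l}$. Thus $R$ is defined on $V_\lambda^S$, and (1) holds.

Let $\xi,\eta\in V_\lambda^S$ and $\xi',\eta'\in V_\mu^S$. Write $\xi\ot\xi'=\sum_af_a\xi_a$ and $\eta\ot\eta'=\sum_af_a\eta_a$ according to~\eqref{eq:corner}. Then $R\xi\ot R\xi'=\sum_af_aR\xi_a$, and likewise for $\eta,\eta'$. Hence
\[
u(\xi,\eta)u(\xi',\eta')=\sum_au(\xi_a,\eta_a),\qquad
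u(R\xi,R\eta)u(R\xi',R\eta')=\sum_au(R\xi_a,R\eta_a),
\]
so $\tau_j$ is multiplicative. It preserves $\om$ because $\om(u(\xi,\eta))=\om_\lambda\langle\eta,\xi\rangle$ and $R$ is isometric.

For $k\in S$, the root $w\alpha_k$ is positive and has the same length as $\alpha_k$. So $(\rho,w\alpha_k)$ is $d_k$ times the height of the coroot of $w\alpha_k$, and is at least $d_k=(\rho,\alpha_k)$. The root $w\alpha_j=s_{k_p}\alpha_j$ is not simple, so $(\rho,w\alpha_j)\ge2d_j$. This gives (3).
\end{proof}

\subsection{The norm estimate}

Fix an integer $m\ge1$ such that $m\varpi_i-w_S\varpi_j$ is dominant for every choice of $i$ and of $j\in S$. Put $r=q^{1/m}$. For $K=\SU(n)$ one can take $m=1$. The next proposition is the analytic heart of the proof.

\begin{Prop}\label{Prop:key}
Let $j\in S$ and $v=v_{\varpi_j}$, and let $\eta\in V^S_{\varpi_j}$ be a unit weight vector orthogonal to $v$. Then
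\[
\norm{\tau_j(u(\eta,v)z^{mn})}\le q_j^{\,n}\qquad(n\in\N).
\]
\end{Prop}

\begin{proof}
Apply Lemma~\ref{Lem:det} with $\mu=\varpi_j$, $N=m$, and a basis $B$ containing the given vector. For $\eta\in B$ put $\beta_\eta=\varpi_j-\wt\eta$ and
\[
a_\eta=\tau_j(u(\eta,v)),\qquad b_\eta=q^{-(\rho,w\beta_\eta)}\tau_j(u(\bar\eta,\bar v)),\qquad Z=\tau_j(z^m).
\]
Since $\wt R\bar\eta-\wt R\bar v=w\beta_\eta$, the inequalities~\eqref{eq:unitarity} give $\sum_\eta a_\eta^*a_\eta\le1$ and $\sum_\eta b_\eta b_\eta^*\le1$. Applying $\tau_j$ to the identity of Lemma~\ref{Lem:det}, we obtain
\[
Z=\sum_{\eta\in B}\theta_\eta b_\eta a_\eta,\qquad \theta_\eta=q^{(\rho,w\beta_\eta-\beta_\eta)}.
\]
Here $\theta_v=1$. For $\eta\ne v$ we have $\beta_\eta\in\alpha_j+Q_S^+$, so $\theta_\eta\le q_j$ by Lemma~\ref{Lem:twist}(3). The row $(b_\eta)_\eta$ is a contraction, and therefore
\begin{equation}\label{eq:ZZ}
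Z^*Z\le a_v^*a_v+q_j^2M,\qquad\text{where } M=\sum_{\eta\ne v}a_\eta^*a_\eta\le1 .
\end{equation}
As $\tau_j$ is a homomorphism, $Z$ commutes with all the $a_\eta$. For the same reason, \eqref{eq:qcomm} gives $a_va_\eta=q^{(\varpi_j,\beta_\eta)}a_\eta a_v$, and $q^{(\varpi_j,\beta_\eta)}\le q_j$ for $\eta\ne v$. Put $M_n=Z^{*n}MZ^n$. Using~\eqref{eq:ZZ}, we get
\begin{align*}
M_{n+1}&=\sum_{\eta\ne v}a_\eta^*Z^{*n}(Z^*Z)Z^na_\eta\\
&\le\sum_{\eta\ne v}(a_vZ^na_\eta)^*(a_vZ^na_\eta)+q_j^2\sum_{\eta\ne v}a_\eta^*M_na_\eta\\
&\le q_j^2\,a_v^*M_na_v+q_j^2\sum_{\eta\ne v}a_\eta^*M_na_\eta\ \le\ q_j^2\norm{M_n}.
\end{align*}
Hence $\norm{a_\eta Z^n}^2\le\norm{M_n}\le q_j^{2n}$ for $\eta\neq v$.
\end{proof}

Let $J_0$ be the two-sided ideal of $\cA$ generated by the elements $u(\eta,v)$ of Proposition~\ref{Prop:key}, for all $j\in S$. Put
\[
J=\{x\in\cA\mid xz^N\in J_0\text{ for some }N\in\N\}.
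\]

\begin{Lem}\label{Lem:decay}
For each $x\in J$ there is a constant $C_x$ such that $|\om(xz^\nu)|\le C_xr^{\nu_i}$ for all $\nu\in P_+$.
\end{Lem}

\begin{proof}
For some $N$, the element $xz^N$ is a finite sum of terms $x'sx''$, where $x',x''\in\cA$ and $s$ is a generator of $J_0$ attached to some $j\in S$. If $\nu_i<N$, the bound $|\om(xz^\nu)|\le\norm x$ suffices. Otherwise put $n=\lfloor(\nu_i-N)/m\rfloor$ and $\nu'=\nu-(N+mn)\varpi_i\in P_+$. Since $z$ is central in $\cA$, the element $xz^\nu$ is the sum of the terms $x'sz^{mn}x''z^{\nu'}$. We apply to each term its own $\tau_j$, which does not change the value of $\om$. As $\norm{\tau_j(z^{\nu'})}\le1$, Proposition~\ref{Prop:key} gives
\[
|\om(x'sz^{mn}x''z^{\nu'})|\le\norm{\tau_j(x')}\,\norm{\tau_j(x'')}\,q^n.\qedhere
\]
\end{proof}

The following elements of $J$ are needed near the walls of the Weyl chamber.

\begin{Lem}\label{Lem:member}
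If $\xi\in V_\lambda^S$ is a unit vector of dominant weight $\lambda'$, then $u(\xi,\xi)-z^{\lambda'}\in J$.
\end{Lem}

\begin{proof}
First, $u(\eta,v_\mu)\in J_0$ for every $\mu\in P_+$ and every $\eta\in V_\mu^S$ orthogonal to $v_\mu$. To see this, embed $V_\mu$ as the top component of a tensor product of fundamental modules. Then $\eta$ is a combination of elementary tensors of weight vectors from the spaces $V^S_{\varpi_k}$, each having a factor orthogonal to the highest weight vector. For that factor $k\in S$, because $V_{\varpi_i}^S$ is one-dimensional.

Now consider the map sending a highest weight vector $\Phi\in V_\mu\ot V_\lambda$ of weight $\mu+\lambda'$ to its component in $v_\mu\ot V_\lambda$. It is injective, since $v_\mu\ot V_\lambda$ generates the tensor product under the $F_k$. Take all coordinates of $\mu$ large. Then the multiplicity of $V_{\mu+\lambda'}$ in $V_\mu\ot V_\lambda$ equals that of the weight $\lambda'$ in $V_\lambda$, so some $\Phi$ has component $v_\mu\ot\xi$. Its weight forces $\Phi\in V_\mu^S\ot V_\lambda^S$. With $B$ as in Lemma~\ref{Lem:det}, write $\Phi=\sum_{\eta\in B}\eta\ot\xi_\eta$. By~\eqref{eq:hw},
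\[
z^\mu z^{\lambda'}=u(\Phi,v_\mu\ot\xi)=\sum_{\eta\in B}u(\eta,v_\mu)u(\xi_\eta,\xi)\equiv z^\mu u(\xi,\xi)\pmod{J_0}.
\]
By Lemma~\ref{Lem:det}, $u(\bar v,\bar v)z^\mu\equiv z^N\pmod{J_0}$. Multiplying the display on the left by $u(\bar v,\bar v)$ completes the proof.
\end{proof}

\subsection{Paths in the Weyl chamber}

From now on $i$ is allowed to vary. We write $\hgt\beta$ for the height of $\beta\in Q_+$.

\begin{Prop}\label{Prop:step}
There is a constant $C$ with the following property. Let $\lambda,\lambda'\in P_+$ with $\lambda-\lambda'\in Q_+$, and suppose that $\alpha_i$ does not occur in $\lambda-\lambda'$. Then
\[
|\om_\lambda-\om_{\lambda'}|\le C\hgt(\lambda-\lambda')\,r^{\lambda_i}.
\]
\end{Prop}

\begin{proof}
Join $\lambda'$ to $\lambda$ by a maximal chain in $P_+$ for the dominance order. It has at most $\hgt(\lambda-\lambda')$ steps. Each member $\mu$ lies in $\lambda-Q_S^+$, and so has $\mu_i\ge\lambda_i$. We may therefore assume that $\beta=\lambda-\lambda'\ne0$ and that no dominant weight lies strictly between $\lambda'$ and $\lambda$. Let $\Sigma\subset S$ be the support of $\beta$.

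\emph{Case 1: $\lambda_j\ge2$ for some $j\in\Sigma$.} Then $\lambda-\alpha_j$ is dominant, so it equals $\lambda'$. Put $\nu=\lambda-2\varpi_j$, $v=v_{\varpi_j}$, $\eta=F_jv/\norm{F_jv}$, and $x=u(v,\eta)u(\eta,v)\in J$. Then
\[
xz^\nu=u(\xi_1,\xi_2),\qquad \xi_1=v\ot\eta\ot v_\nu,\quad \xi_2=\eta\ot v\ot v_\nu .
\]
The vectors $\xi_1$ and $\xi_2$ are orthogonal and have weight $\lambda'$. This weight space meets only the isotypic components of types $\lambda$ and $\lambda'$. It meets the first in the line through $\xi=F_j(v\ot v\ot v_\nu)$. The formulas for $\Delta(F_j)$ and $F_j^*$ give
\[
\langle\xi,\xi_1\rangle=q_j^{3/2-\lambda_j},\qquad
\langle\xi,\xi_2\rangle=q_j^{1/2-\lambda_j},\qquad
\norm\xi^2=q_j^{1-2\lambda_j}\frac{1-q_j^{2\lambda_j}}{1-q_j^2}.
\]
Therefore
\[
\om(xz^\nu)=\frac{q_j(1-q_j^2)}{1-q_j^{2\lambda_j}}\,(\om_\lambda-\om_{\lambda'}),
\]
and the factor in front is at least $q_j(1-q_j^2)$.

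\emph{Case 2: $\lambda_j\le1$ for all $j\in\Sigma$.} Put $\kappa=\sum_{j\in\Sigma}\lambda_j\varpi_j$ and $\nu=\lambda-\kappa$. The weight $\kappa-\beta$ is dominant: on $\Sigma$ it has the same coordinates as $\lambda'$, and for $k\notin\Sigma$ we have $(\beta,\alpha_k)\le0$. So it is a weight of $V^S_\kappa$, and only finitely many pairs $(\kappa,\beta)$ can occur. For each of them fix a unit vector $\xi\in V_\kappa^S$ of weight $\kappa-\beta$. By Lemma~\ref{Lem:member}, $x=u(\xi,\xi)-z^{\kappa-\beta}$ lies in $J$. We have $\xi=Xv_\kappa$ for a polynomial $X$ in the $F_j$, $j\in\Sigma$. As $\nu_j=0$ for these $j$, the vector $\xi\ot v_\nu=X(v_\kappa\ot v_\nu)$ lies in a copy of $V_\lambda$. Hence
\[
\om(xz^\nu)=\om_\lambda-\om_{\lambda'} .
\]

In both cases $\nu_i=\lambda_i$, and the pair $(i,x)$ belongs to a fixed finite set. So Lemma~\ref{Lem:decay} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:higher-rank}]
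For $\mu\in P_+$ put $\underline\mu=\min_k\mu_k$. Since the rank is at least two, Proposition~\ref{Prop:step} applies to any two dominant weights which differ by a simple root. So for each $\beta\in Q$ there is $C_\beta$ with
\begin{equation}\label{eq:interior}
|\om_{\mu+\beta}-\om_\mu|\le C_\beta r^{\underline\mu}\qquad(\mu,\mu+\beta\in P_+).
\end{equation}
Indeed, if $\underline\mu$ is large, we pass from $\mu$ to $\mu+\beta$ inside $P_+$ by a fixed sequence of steps $\pm\alpha_j$. Otherwise we use that the left side is at most $2$.

Taking $\beta=2\rho$ and summing a geometric series, we find that $L(\mu)=\lim_n\om_{\mu+2n\rho}$ exists, and that
\begin{equation}\label{eq:limit}
|\om_\mu-L(\mu)|\le Cr^{\underline\mu}.
\end{equation}
By~\eqref{eq:interior}, $L(\mu)$ depends only on $\mu+Q$. This defines $\om_\infty$.

Now let $\lambda\in P_+$ be arbitrary, and choose $i$ with $\lambda_i=|\lambda|$. Let $\sigma$ be the sum of the positive roots in which $\alpha_i$ does not occur. Then $\sigma_j=2$ for $j\ne i$, and $\sigma_i=-e$ for some $e\in\N$. Put $n=\lfloor|\lambda|/(e+2)\rfloor$ and $\mu=\lambda+n\sigma$. All coordinates of $\mu$ are at least $2n$. By Proposition~\ref{Prop:step} and~\eqref{eq:limit},
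\[
|\om_\lambda-\om_\infty(\lambda+Q)|\le|\om_\lambda-\om_\mu|+|\om_\mu-L(\mu)|\le C(n+1)r^{2n}.
\]
Since $e$ takes finitely many values, the theorem follows.
\end{proof}

\begin{Rem}
We have not determined the best $\varepsilon$. The exponential order cannot be improved, because $\lambda\mapsto\dim V_\lambda/\dim_qV_\lambda$ defines a central state (see~\cite[Section~5]{DFY}).
\end{Rem}

\begin{Rem}
The theorem gives $\norm{p_\lambda}_\cb\ge C^{-1}e^{\varepsilon|\lambda|}$, in contrast with Corollary~\ref{Cor:projection}. It also shows that a cb-bounded net of central multipliers which converges pointwise converges uniformly on $P_+$. For states tending to the counit, this recovers Arano's property (T)~\cite{Ara2} without any information on the unitary dual of the Drinfel'd double.
\end{Rem}

\section{Approximation properties and the Drinfel'd double}

We can now say exactly when the main theorem of~\cite{DFY}, or its weaker variants, holds for a $q$-deformation. We use the following result of~\cite{DKV2}: a discrete quantum group is centrally weakly amenable, respectively has the central AP, if and only if its Drinfel'd double is weakly amenable, respectively has the AP.

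\begin{Theorem}\label{Thm:classification}
Let $K$ be a simply connected semisimple compact Lie group, let $0<q<1$, and let $\G$ be monoidally equivalent to $K_q$. The following are equivalent.
\begin{enumerate}
\item Every simple factor of $K$ is isomorphic to $\SU(2)$.
\item $\widehat\G$ has the central ACPAP.
\item $\widehat\G$ is centrally weakly amenable.
\item $\widehat\G$ has the central AP.
\item The Drinfel'd double of $\G$ is weakly amenable.
\item The Drinfel'd double of $\G$ has the AP.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1). Tensor products of the multipliers giving the central ACPAP for $\SU_q(2)$ give it for $K_q$, and hence for $\G$. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold in general, and (3)$\Leftrightarrow$(5) and (4)$\Leftrightarrow$(6) are the quoted result.

Suppose that $K$ has a simple factor $K'$ of rank at least two, and let $\rho'$ be the half sum of its positive roots. Let $\mathcal Z$ be the dual Banach space of completely bounded central multipliers on $C_r(\G)$. By Proposition~\ref{Prop:transfer}, its elements are the bounded central functionals on $C(K_q)$, and restriction to $C(K'_q)$ does not increase their norms. By Theorem~\ref{Thm:higher-rank}, the weak$^*$ continuous functionals $\om\mapsto\om_{2n\rho'}$ converge in the norm of $\mathcal Z^*$ as $n\to\infty$. Their limit is therefore weak$^*$ continuous. It vanishes on the finitely supported multipliers and takes the value $1$ on the constant function $1$. So (4) fails.
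\end{proof}

\begin{Rem}
The limit functional in this proof is the analogue of the weak$^*$ continuous invariant mean in the property (T$^*$) of Haagerup, Knudby and de Laat~\cite{HKL}.
\end{Rem}

\begin{Rem}
Central multipliers of $\G$ are identified isometrically, and with their weak$^*$ topology, with the multipliers of the C$^*$-tensor category $\Rep(\G)$ in the sense of Popa and Vaes; see~\cite{PV,DKV1} and~\cite[Section~4]{DKV2}. In that language, Theorem~\ref{Thm:rank-one} computes all completely bounded multipliers of the Temperley--Lieb--Jones categories of index greater than $4$. Theorem~\ref{Thm:classification} shows that the Cowling--Haagerup constant of $\Rep(K_q)$ is $1$ when $K$ is a power of $\SU(2)$. For every other $K$ the constant is infinite, and the category fails the AP.
\end{Rem}

\begin{thebibliography}{DKV2}

\bibitem[Ara1]{Ara1} Y. Arano, \emph{Unitary spherical representations of Drinfeld doubles}, J. Reine Angew. Math. \textbf{742} (2018), arXiv:1410.6238.

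\bibitem[Ara2]{Ara2} Y. Arano, \emph{Comparison of unitary duals of Drinfeld doubles and complex semisimple Lie groups}, Comm. Math. Phys. \textbf{351} (2017), arXiv:1605.00866.

\bibitem[ALW1]{ALW1} Y. Arano, T. de Laat, and J. Wahl, \emph{Howe--Moore type theorems for quantum groups and rigid C$^*$-tensor categories}, Compos. Math. \textbf{154} (2018), arXiv:1605.08658.

\bibitem[ALW2]{ALW2} Y. Arano, T. de Laat, and J. Wahl, \emph{The Fourier algebra of a rigid C$^*$-tensor category}, arXiv:1707.01778.

\bibitem[BDV]{BDV} J. Bichon, A. De Rijdt, and S. Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006).

\bibitem[Bra]{Bra} M. Brannan, \emph{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. \textbf{672} (2012).

\bibitem[DKV1]{DKV1} M. Daws, J. Krajczok, and C. Voigt, \emph{The approximation property for locally compact quantum groups}, arXiv:2305.04894.

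\bibitem[DKV2]{DKV2} M. Daws, J. Krajczok, and C. Voigt, \emph{Averaging multipliers on locally compact quantum groups}, arXiv:2312.13626.

\bibitem[DFY]{DFY} K. De Commer, A. Freslon, and M. Yamashita, \emph{CCAP for universal discrete quantum groups}, with an appendix by S. Vaes, Comm. Math. Phys. \textbf{331} (2014), arXiv:1306.6064.

\bibitem[Fre]{Fre} A. Freslon, \emph{Examples of weakly amenable discrete quantum groups}, J. Funct. Anal. \textbf{265} (2013), arXiv:1207.1470.

\bibitem[HKL]{HKL} U. Haagerup, S. Knudby, and T. de Laat, \emph{A complete characterization of connected Lie groups with the approximation property}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[HSS]{HSS} U. Haagerup, T. Steenstrup, and R. Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. \textbf{21} (2010).

\bibitem[HR]{HR} C. Houdayer and \'E. Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv. Math. \textbf{228} (2011), arXiv:1006.3689.

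\bibitem[Laf]{Laf} V. Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008).

\bibitem[LS]{LS} V. Lafforgue and M. de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011).

\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[PV]{PV} S. Popa and S. Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and C$^*$-tensor categories}, Comm. Math. Phys. \textbf{340} (2015), arXiv:1412.2732.

\end{thebibliography}

\end{document}
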